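\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{quest}[lem]{Question}
\newtheorem{set}[lem]{Setting}

\begin{document}
\title{Spheres with preassigned Weingarten curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gluck proved in 1972 that every positive function on $S^n$, $n\ge2$, is the Gauss--Kronecker curvature of a strictly convex embedding into $\R^{n+1}$.

We solve the corresponding problem for every elementary symmetric function of the principal curvatures, and of the principal radii. Dropping convexity, we determine all smooth functions which occur as the $k$-th mean curvature of an embedded sphere for $k<n$. The main tool is a slow bending of the second fundamental form which creates no critical points of the curvature.
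\end{abstract}
\maketitle

\section{Introduction}

Gluck's solution of the generalized Minkowski problem \cite{Gl72,Gl75} says that a positive function on $S^n$, $n\geq2$, is always the Gauss--Kronecker curvature of a strictly convex embedding $S^n\to\R^{n+1}$. In contrast to the classical Minkowski problem, the embedding need not be the inverse of its Gauss map, and no integral condition appears. We study this problem for the mean curvature, the scalar curvature and the other Weingarten curvatures. Throughout, $n\ge2$, all data are smooth, and $\sigma_k$ is the $k$-th elementary symmetric polynomial.

\begin{dfn}
Let $\kappa=(\kappa_1,\dots,\kappa_n)$ be the principal curvatures of a codimension one embedding of $S^n$, with the sign which makes them positive on round spheres. For a symmetric function $W$ we call $W(\kappa)\colon S^n\to\R$ the \emph{$W$-curvature} of the embedding. The embedding is \emph{strictly convex} if all $\kappa_i$ are positive.
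\end{dfn}

\begin{thm}\label{convex}
Let $1\le k\le n$ and let $f$ be a positive function on $S^n$. Then there is a strictly convex embedding $S^n\to\R^{n+1}$ with $\sigma_k(\kappa)=f$. There is also one with $\sigma_k(1/\kappa_1,\dots,1/\kappa_n)=f$.
\end{thm}

Every closed hypersurface of $\R^{n+1}$ has a point where all $\kappa_i$ are positive. For $k<n$ this is the only restriction once convexity is dropped.

\begin{thm}\label{star}
Let $1\le k<n$. A function on $S^n$ is the $\sigma_k$-curvature of an embedding $S^n\to\R^{n+1}$ if and only if it is positive somewhere. The embedding may be chosen star-shaped.
\end{thm}

The induced scalar curvature is $2\sigma_2(\kappa)$. So for $n\geq3$ the scalar curvatures of spheres embedded in $\R^{n+1}$ are exactly the functions which are positive somewhere. This is an extrinsic analogue of the results of Kazdan and Warner \cite{KW}.

For $k<n$, the earlier existence results known to us fix the parametrization and impose conditions on $f$. Guan and Guan \cite{GG} prescribe $\sigma_k(\kappa)$ as a function of the normal under a symmetry assumption, such as evenness. Guan and Ma \cite{GM} prescribe $\sigma_k$ of the radii under an integral condition and a convexity condition. See \cite{HYZ} for a recent survey. Anderson \cite{An} prescribes the mean curvature of a branched conformal immersion $S^2\to\R^3$ up to an affine function, and Xu \cite{Xu} studies conformal embeddings by variational methods.

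\begin{exa}
Let $f$ be a positive, nonconstant affine function on $S^n$. It violates the integral condition of the Christoffel--Minkowski problem, and for $n=2$ it is not the mean curvature of a conformal immersion; see \cite{An}. For $n=1$ it is excluded by the four vertex theorem. Theorem \ref{convex} realizes it for all $n\ge2$ and all $k$.
\end{exa}

Both theorems follow from a more general statement. Let $N$ be $\R^{n+1}$, hyperbolic space $\mathbb H^{n+1}$, or an open hemisphere of $S^{n+1}$.

\begin{thm}\label{general}
Let $W$ be a symmetric function and $f$ a function on $S^n$, in one of the following two cases.
\begin{enumerate}
\item[(C)] $W$ is defined on $(0,\infty)^n$, all $\partial_iW$ are positive, and there is $s>0$ with
\[ f(S^n)\subset\{W(s,\dots,s,a)\mid a>0\}. \]
\item[(S)] $W=\sigma_k$ on $\R^n$, with $1\le k<n$.
\end{enumerate}
Assume that some value of $f$ is the $W$-curvature of a geodesic sphere in $N$. Then $f$ is the $W$-curvature of a star-shaped embedding $S^n\to N$. In case \textup{(C)} the embedding is strictly convex.
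\end{thm}

No concavity or homogeneity of $W$ is needed. For $W=\sigma_k$ in $\mathbb H^{n+1}$ the assumption on geodesic spheres reads $\max f>\binom nk$, and it is again necessary. The range condition in (C) does restrict $f$ for some curvatures, such as $\sigma_2/\sigma_1$ with $n\ge3$, and we leave the following open.

\begin{quest}
Can the range condition in (C) be weakened to $f(S^n)\subset W((0,\infty)^n)$?
\end{quest}

As in \cite{Gl72,KW}, we use a diffeomorphism to squeeze the variation of $f$ into a small ball. We then solve the curvature equation only near the critical set of $f$. Elsewhere it suffices to keep the curvature free of critical points in a controlled way, since Moser's homotopy method \cite{Mo} absorbs the error into the parametrization. To accommodate $f$ we move the second fundamental form along a path on a logarithmic scale. This device underlies the local flexibility lemma of B\"ar and Hanke \cite{BH}, which Florit and Hanke \cite{FH} applied to immersions. We also have to control the derivative of the curvature, so we carry out the deformation directly.

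Section \ref{dip} introduces the condition which excludes critical points. Sections \ref{insert} and \ref{bend} construct a local model on $\R^n$. In Section \ref{close} we attach it to a geodesic sphere and prove the theorems.

\section{Dipolar functions}\label{dip}

In this section we normalize $f$ and describe a convex class of functions without critical points.

Write $x=(y,t)\in\R^{n-1}\times\R$ and $x=r\omega$ with $|\omega|=1$, and put $\xi=\omega_n=t/r$. The same letters denote geodesic polar coordinates about a fixed point $p\in S^n$. We abbreviate $[s,a]=\operatorname{diag}(s,\dots,s,a)$. By Glaeser's theorem \cite{Gla}, $W$ defines a smooth $\mathrm O(n)$-invariant function of symmetric matrices. Its gradient at $A$ is denoted by $T(A)$. At $[s,a]$ it equals $[\partial_1W,\partial_nW]$. Finally, fix a nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

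\begin{set}\label{setting}
Let $N$, $W$ and $f$ be as in Theorem \ref{general}. Constant functions are realized by geodesic spheres, so let $f$ be nonconstant. The $W$-curvatures of geodesic spheres fill an open interval. By Sard's theorem this interval contains a regular value $c\in f(S^n)$. After rescaling, the corresponding sphere is isometric to the unit sphere, and we identify it with $S^n$. Its principal curvature $\kappa_0>0$ and the curvature $K$ of $N$ satisfy $\kappa_0^2+K=1$, and $W(\kappa_0\Id)=c$.

Let $z\colon S^n\setminus\{p\}\to\R^n$ be the stereographic chart. Near a point of $f^{-1}(c)$ the function $f-c$ is a coordinate. Any two embeddings of the closed $n$-disc into $S^n$ differ by a diffeomorphism of $S^n$ \cite{Pa}. Hence we may assume that
\[ f=c+z_n\quad\text{on }\{|z|\le\delta_0\} \]
for some $\delta_0>0$. Define the diffeomorphism $\psi\colon\R^n\to S^n\setminus\{-p\}$ by $z(\psi(x))=\delta_0x/r^2$ and $\psi(0)=p$. Then $f_0:=f\circ\psi$ equals $c+\delta_0\xi/r$ for $r\ge1$.
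\end{set}

\begin{dfn}
A function $G$ is \emph{dipolar} on a set if, on this set,
\[ \xi\,\partial_rG<0\ \text{ where }|\xi|\ge\tfrac12,\qquad \partial_\xi G>0\ \text{ where }|\xi|\le\tfrac12 . \]
Here $\partial_\xi$ is taken along the meridians of the spheres $r=\mathrm{const}$.
\end{dfn}

Dipolar functions have no critical points. The condition is convex in $G$, and $C^1$-open on compact sets. It is preserved by dilations of $x$, and by composing $G$ with a function of positive derivative. The function $f_0$ is dipolar on $\{r\geq1\}$. Further examples come from
\[ p_\gamma:=r^{1-\gamma}t=r^{2-\gamma}\xi,\qquad 0\le\gamma\le\tfrac12 . \]

\begin{lem}\label{block}
Let $S=[S_1,S_n]$ with $S_1\ge0$ and $S_n>0$. Assume that $S_1\le S_n$ or that $\gamma=0$. Then $\langle S,D^2p_\gamma\rangle=r^{-\gamma}P(\xi)$ for an odd polynomial $P$ with
\[ P(\xi)/\xi\ge S_n/2\ \text{ for }|\xi|\le1,\qquad P'(\xi)\ge S_n/2\ \text{ for }|\xi|\le\tfrac12 . \]
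\end{lem}

\begin{proof}
We have
\[ \Delta p_\gamma=(1-\gamma)(n+1-\gamma)r^{-\gamma}\xi,\qquad \partial_t^2p_\gamma=(1-\gamma)r^{-\gamma}\big(3\xi-(1+\gamma)\xi^3\big). \]
For $S_1\le S_n$ the claim follows from $\langle S,D^2p_\gamma\rangle=S_1\Delta p_\gamma+(S_n-S_1)\partial_t^2p_\gamma$. For $\gamma=0$ it follows from $P=S_n(3\xi-\xi^3)+S_1((n-2)\xi+\xi^3)$.
\end{proof}

We use Moser's method in the following form.

\begin{lem}\label{moser}
Let $G_0,G_1\colon S^n\to\R$ agree on an open set $O$. Assume that no $G_\theta=(1-\theta)G_0+\theta G_1$, $0\le\theta\le1$, has a critical point outside $O$. Then $G_1\circ\varphi=G_0$ for some diffeomorphism $\varphi$.
\end{lem}

\begin{proof}
The field $(G_0-G_1)\nabla G_\theta/|\nabla G_\theta|^2$, set equal to zero on $O$, is smooth. Its flow $\varphi_\theta$ satisfies $\frac{d}{d\theta}(G_\theta\circ\varphi_\theta)=0$.
\end{proof}

\section{Local deformation I: Inserting the function}\label{insert}

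At small scales the $W$-curvature of the graph of a function $U$ is $W(D^2U)$. Our aim here is to approximate $f_0$ on the unit ball by such an expression. We use the ansatz
\begin{equation}\label{ansatz}
U(X)=\tfrac12\langle AX,X\rangle+m\ell^2h(x),\qquad X=(y,\ell t),
\end{equation}
for which $D^2U=A+m\Lambda D^2h\,\Lambda$ with $\Lambda=[\ell,1]$. The data $A$, $m$ and $\ell$ depend on a small parameter $\nu>0$, and $W(A)=c$. Put
\[ \Phi_\nu(M)=W(A+m\Lambda M\Lambda). \]
We choose the data so that the equation $\Phi_\nu(D^2h)=f_0$ becomes linear as $\nu\to0$.

\smallskip
\emph{Case} (C). Let $A=[s,a]$ with $W(A)=c$, and let $m=1$ and $\ell=\sqrt\nu$. Put
\[ T_*=[0,1],\qquad J=(-a,\infty),\qquad\Theta(q)=W([s,a+q])\ \text{ for }q\in J. \]
Conjugating by $[-1,1]$ shows that $W(A+\Lambda M\Lambda)$ is even in $\ell$. At $\ell=0$ it equals $\Theta(M_{nn})$.

\smallskip
\emph{Case} (S). Let $a_*=-(n-k)/k$. Then
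\[ \sigma_k([1,a])=\tbinom{n-1}{k-1}(a-a_*),\qquad T([1,a])=\big[\tbinom{n-2}{k-1}+a\tbinom{n-2}{k-2},\tbinom{n-1}{k-1}\big]. \]
At $a=a_*$ the first entry equals $\frac1k\binom{n-2}{k-1}$, which is positive because $k<n$. Hence for $a_*\le a\le1$ both entries are positive, and the first does not exceed the second. Choose $a$ with $\sigma_k([1,a])=c\nu$, and put
\[ A=\nu^{-1/k}[1,a],\quad m=\nu^{1-1/k},\quad\ell=1,\quad T_*=T([1,a_*]),\quad J=\R,\quad\Theta(q)=c+q . \]
Then $\Phi_\nu(M)=\nu^{-1}\sigma_k([1,a]+\nu M)$ and $a-a_*=O(\nu)$.

\smallskip
In both cases $\Theta'>0$, $\Theta(0)=c$ and $f(S^n)\subset\Theta(J)$. Moreover
\begin{equation}\label{limit}
\Phi_\nu(0)=c,\qquad\Phi_\nu(M)=\Theta(\langle T_*,M\rangle)+O(\nu).
\end{equation}
The estimate holds with all derivatives in $M$, uniformly on compact subsets of $\{\langle T_*,M\rangle\in J\}$. Write $L_*h=\langle T_*,D^2h\rangle$.

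\begin{lem}\label{linear}
There is a function $h$ on $\R^n$, with $L_*h$ taking values in $J$, such that
\begin{enumerate}[(i)]
\item $\Theta(L_*h)=f_0$ on $\{r\le1\}$;
\item $\Theta(L_*h)$ is dipolar on $\{r\ge1\}$;
\item $h=\delta_1p_{1/2}$ outside a compact set, for some $\delta_1>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $F=\Theta^{-1}\circ f_0$ is dipolar on $\{r\ge1\}$, where it has the sign of $\xi$. Put
\[ \tilde F=(1-\chi(r))F+\delta_1\chi(r)L_*p_{1/2}. \]
For small $\delta_1$ it takes values in $J$, and $\xi(\delta_1L_*p_{1/2}-F)<0$ where $1\le r\le2$ and $|\xi|\ge\frac12$. So the term containing $\chi'$ in $\xi\partial_r\tilde F$ is nonpositive, and $\tilde F$ is dipolar on $\{r\ge1\}$ by Lemma \ref{block}. For $r\ge2$ the two relevant quantities $-\xi r\partial_r\tilde F$ and $\partial_\xi\tilde F$ are bounded below, in their respective regions, by a positive multiple of $r^{-1/2}$.

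The function $e=\tilde F-L_*(\delta_1\chi(r)p_{1/2})$ is supported in $\{r\le2\}$. We solve $L_*h_1=e$ and set
\[ h=\delta_1\chi(r)p_{1/2}+\chi_Rh_1,\qquad E=L_*h-\tilde F, \]
with a cutoff $\chi_R$ and a large number $R$, as follows.

In case (S) the operator $L_*$ is elliptic. Let $h_1$ be the convolution of $e$ with its fundamental solution, and let $\chi_R=1-\chi(r/R)$. For large $r$ we have $|D^jh_1|\le Cr^{1-j}$, $0\le j\le3$. Hence $E$ is supported in $\{R\le r\le2R\}$, and $|E|+r|DE|\le C/R$.

In case (C) we have $L_*=\partial_t^2$. Let
\[ h_1(y,t)=\int_{-\infty}^t(t-t')\,e(y,t')\,dt',\qquad\chi_R=1-\chi(t/R). \]
Then $h_1$ is supported in $\{|y|\le2,\ t\ge-2\}$ and is affine in $t$ for $t\ge2$. So $E$ is supported in $\{|y|\le2,\ R\le t\le2R\}$. There $\xi>\frac12$, so only the radial derivative matters. Since $r\partial_r=t\partial_t+y\cdot\partial_y$ and $|y|\le2$, we obtain $|E|+|r\partial_rE|\le C/R$.

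In both cases $\chi_Rh_1$ has compact support, and the error $C/R$ is negligible against $R^{-1/2}$ for large $R$.
\end{proof}

We fix this function $h$, which is independent of $\nu$.

\begin{prop}[Insertion]\label{core}
For small $\nu$ the function $\Phi_\nu(D^2h)$ is dipolar on $\{r\ge1\}$. On $\{r\le1\}$ it equals $f_0+O(\nu)$, with all derivatives. In case \textup{(C)} the eigenvalues of $A+\Lambda D^2h\,\Lambda$ lie in a compact subset of $(0,\infty)$ which is independent of $\nu$.
\end{prop}

\begin{proof}
The Hessian $D^2h$ tends to zero at infinity, so its values lie in a compact subset of $\{\langle T_*,M\rangle\in J\}$. In case (C) we have $A+\Lambda D^2h\,\Lambda=[s,a+\partial_t^2h]+O(\ell)$, which gives the last assertion. On compact sets the other assertions follow from \eqref{limit} and Lemma \ref{linear}. For large $r$ the error term of \eqref{limit} contributes $O(\nu r^{-1/2})$ to the derivatives $r\partial_r$ and $\partial_\xi$. The margins for $\Theta(L_*h)$ are at least a fixed positive multiple of $r^{-1/2}$.
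\end{proof}

\section{Local deformation II: Bending to an umbilic}\label{bend}

The Hessian of \eqref{ansatz} tends to $A$ at infinity, whereas the sphere has shape operator $\kappa_0\Id$. In this section we connect the two while keeping the curvature dipolar. The errors which arise are larger than the radial derivative of the dipole. However, they vary slowly themselves, so their own radial derivatives are harmless.

\begin{lem}\label{path}
There is a path of matrices of the form $[s',a']$ from $A$ to $\kappa_0\Id$ along which $W=c$ and $T$ is positive definite. In case \textup{(C)} these matrices are positive definite.
\end{lem}

\begin{proof}
In case (S) take $(c/\sigma_k([1,a']))^{1/k}[1,a']$ for $a\le a'\le1$. In case (C), let $s'$ lie between $s$ and $\kappa_0$. By monotonicity of $W$ there is a unique $a'$ between $a$ and $\kappa_0$ with $W([s',a'])=c$. It depends smoothly on $s'$.
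\end{proof}

\begin{prop}[Slow bending]\label{bending}
For each small $\nu$ there are a diffeomorphism $\Xi$ of $\R^n$, a function $U$ on $\R^n$ and numbers $\delta>0$ and $0<\varepsilon\le\frac12$ with the following properties.
\begin{enumerate}[(i)]
\item Near $\{r\le1\}$ we have $\Xi(x)=(y,\ell t)$, and $U$ is given by \eqref{ansatz} with $X=\Xi(x)$.
\item Outside a compact set, $\Xi$ is the identity and $U=\frac12\kappa_0r^2+\delta p_\varepsilon$.
\item The function $G=W(D^2U)\circ\Xi$ is dipolar on $\{r\ge1\}$.
\item In case \textup{(C)}, $D^2U$ is positive definite.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a path $(A(\tau),\ell(\tau))$, $\tau\in\R$, with $\ell(\tau)>0$ and $A(\tau)$ as in Lemma \ref{path}. We require that it equals $(A,\ell)$ for $\tau\le2$ and $(\kappa_0\Id,1)$ for large $\tau$. Put $\Lambda(\tau)=[\ell(\tau),1]$ and
\[ S(\tau)=\Lambda(\tau)\,T(A(\tau))\,\Lambda(\tau),\qquad P_\tau(\xi)=\langle S(\tau),D^2p_0\rangle . \]
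By Lemma \ref{block}, $P_\tau(\xi)/\xi$ has a positive lower bound. Running through the path slowly enough, we can therefore arrange that
\begin{equation}\label{slow}
|\partial_\tau P_\tau(\xi)|\le\tfrac12|P_\tau(\xi)| .
\end{equation}
For $\tau\le2$ the matrix $S(\tau)$ satisfies $S_1\le S_n$. In case (C) this holds since $\ell$ is small, and in case (S) it was noted in Section \ref{insert}.

Now let $\tau=\varepsilon\log r$ and $\Xi(x)=(y,\ell(\tau)t)$. Since $\partial_t(\ell(\tau)t)=\ell(\tau)+\varepsilon\ell'(\tau)\xi^2$, this is a diffeomorphism for small $\varepsilon$. Define $U$ by
\[ U\circ\Xi=\tfrac12\langle A(\tau)\Xi,\Xi\rangle+\ell(\tau)^2\Big(\big(1-\chi(re^{-1/\varepsilon})\big)mh+\delta\chi(r/R_1)\,p_\varepsilon\Big). \]
We choose first $R_1>1$ large, then $\delta$ small, and then $\varepsilon$ small. In particular $h=\delta_1p_{1/2}$ for $r\geq R_1$, and $2R_1<e^{1/\varepsilon}$. Properties (i) and (ii) are clear. We verify (iii) and (iv) in three regions. The constants $C,c_1>0$ below may depend on $\nu$, but not on $R_1$, $\delta$ or $\varepsilon$.

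\smallskip
\emph{The region $r\le2R_1$.} The term containing $\delta$ tends smoothly to zero as $\delta\to0$, uniformly in $\varepsilon$. So Proposition \ref{core} applies.

\smallskip
\emph{The region $2R_1\le r\le e^{1/\varepsilon}$.} Here $D^2U\circ\Xi=A+\Lambda(M_1+M_2)\Lambda$, where $M_1=m\delta_1D^2p_{1/2}$ and $M_2=\delta D^2p_\varepsilon$. These matrices have sizes $b_1=m\delta_1r^{-1/2}$ and $b_2=\delta r^{-\varepsilon}$, and
\[ r\partial_rM_1=-\tfrac12M_1,\qquad r\partial_rM_2=-\varepsilon M_2 . \]
We have $G=c+\langle S,M_1+M_2\rangle+Q$, where $Q$ is a smooth function of $M_1+M_2$ vanishing to second order at zero. By Lemma \ref{block} the linear term contributes at least $c_1(b_1+\varepsilon b_2)$ to $-\xi r\partial_rG$ where $|\xi|\ge\frac12$. It contributes at least $c_1(b_1+b_2)$ to $\partial_\xi G$ where $|\xi|\le\frac12$. In the same regions
\[ |r\partial_rQ|\le C(b_1+b_2)(b_1+\varepsilon b_2),\qquad|\partial_\xi Q|\le C(b_1+b_2)^2 . \]
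For large $R_1$ and small $\delta$ the sum $b_1+b_2$ is small. This gives (iii) and (iv), for every $\varepsilon$.

\smallskip
\emph{The region $\tau\ge1$.} First omit the term containing $h$. Then $\Xi/r$ and $(U\circ\Xi)/r^2$ are smooth functions of $(\tau,\omega,\delta)$, because $p_\varepsilon=e^{-\tau}p_0$. Every derivative falling on $\tau$ produces a factor $\varepsilon$. The chain rule therefore gives
\begin{equation}\label{frozen}
D^2U\circ\Xi=A(\tau)+\delta e^{-\tau}\Lambda(\tau)D^2p_0\,\Lambda(\tau)+\varepsilon Z,
\end{equation}
where $Z$ is a smooth function of $(\tau,\omega,\delta,\varepsilon)$, up to $\varepsilon=0$. It is bounded by $Ce^{-\tau}$, together with its first derivatives in $(\tau,\omega)$. For bounded $\tau$ this holds by compactness, and for large $\tau$ by the formula in (ii). Consequently
\[ G=c+\delta e^{-\tau}P_\tau(\xi)+E,\qquad|\partial_\tau E|+|\nabla_\omega E|\le C(\delta^2+\varepsilon)e^{-\tau}. \]
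Take $\delta$ small and $\varepsilon\le\delta^2$. Since $r\partial_r=\varepsilon\partial_\tau$, Lemma \ref{block} and \eqref{slow} yield
\[ -\xi r\partial_rG\ge c_1\varepsilon\delta e^{-\tau}\ \text{ for }|\xi|\ge\tfrac12,\qquad\partial_\xi G\ge c_1\delta e^{-\tau}\ \text{ for }|\xi|\le\tfrac12 . \]
The omitted term is present only for $e^{1/\varepsilon}\le r\le2e^{1/\varepsilon}$, where $\tau\le2$. It changes these derivatives by $O(e^{-1/(2\varepsilon)})$, which is negligible against $\varepsilon\delta$ as $\varepsilon\to0$. This proves (iii). By \eqref{frozen} the Hessian is uniformly close to $A(\tau)$, which proves (iv).
\end{proof}

\section{Closing up the hypersurface}\label{close}

We now attach the model to the geodesic sphere $S^n\subset N$ and correct the curvature near the critical set of $f$. The proofs of the theorems follow at the end of the section.

For a small function $u$ on $S^n$, move each point inwards along its radial geodesic by the distance $u$. This gives a star-shaped embedding. Its $W$-curvature $\mathcal F(u)$ is a smooth function of the $2$-jet of $u$. At a point where $u$ and $du$ vanish, the shape operator is $\kappa_0\Id+\nabla^2u$. The linearization of the shape operator at $u=0$ is $\nabla^2u+(\kappa_0^2+K)u\Id$. Hence the linearization of $\mathcal F$ is
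\[ t_0(\Delta+n),\qquad t_0=\partial_1W(\kappa_0,\dots,\kappa_0)>0 . \]

The range of $\Delta+n$ is orthogonal to the linear functions. To continue the dipole over the whole sphere we must therefore rotate its axis, which is possible since $n\geq2$.

\begin{lem}\label{twist}
Let $0<\varepsilon\le\frac12$. There are $r_1,c_1>0$, a function $v$ on $S^n\setminus\{p\}$ and a function $\beta=|\beta|e^{i\vartheta}\colon(0,\pi)\to\mathbb C\setminus\{0\}$ such that
\begin{enumerate}[(i)]
\item $(\Delta+n)v=\operatorname{Re}\big(\beta(r)(\omega_n+i\omega_1)\big)$;
\item $|\beta|'<0$, and $\beta$ is a constant multiple of $\sin r$ near $\pi$;
\item for $r\le r_1$ we have $v=r^{2-\varepsilon}\xi$, $\vartheta=0$ and $\min\{\beta,-r\beta'\}\ge c_1r^{-\varepsilon}$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $p$ we have $(\Delta+n)(r^{2-\varepsilon}\xi)=\beta_0(r)\xi$, where $r^\varepsilon\beta_0(r)$ is smooth up to $r=0$ with value $(1-\varepsilon)(n+1-\varepsilon)$ there. Thus $\beta_0$ satisfies the inequalities in (iii) for small $r$. Choose $|\beta|>0$ with negative derivative, equal to $\beta_0$ near $0$ and to a multiple of $\sin r$ near $\pi$.

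Next we choose $\vartheta$, zero near $0$ and constant near $\pi$, such that
\begin{equation}\label{moment}
\int_0^\pi\beta\sin^nr\,dr=0 .
\end{equation}
Parametrize $(0,\pi)$ by $\theta\in(-1,1)$, with $d\theta$ proportional to $|\beta|\sin^nr\,dr$. Let $\Psi(\theta)$ be odd and equal to $1$ for $\theta\ge\frac14$. The integral $\int_{-1}^1e^{i\alpha\Psi}d\theta$ is real. It is positive for $\alpha=0$ and negative for $\alpha=\pi$, so it vanishes for some $\alpha$. Take $\vartheta=\alpha(\Psi+1)$.

For $v=\operatorname{Re}\big(Y(r)\sin r\,(\omega_n+i\omega_1)\big)$, equation (i) becomes
\[ (Y'\sin^{n+1}r)'=\beta\sin^nr . \]
Let $Y$ be the solution which equals $r^{2-\varepsilon}/\sin r$ near $0$. Then $Y'\sin^{n+1}r=\int_0^r\beta\sin^n$. By \eqref{moment}, near $\pi$ the derivative $Y'$ is a constant multiple of $\sin^{-n-1}r\int_r^\pi\sin^{n+1}$. This is a smooth odd function of $\pi-r$. So $Y$ is smooth and even in $\pi-r$, and $v$ is smooth at $-p$.
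\end{proof}

Given $\nu$, take $U,\Xi,\delta,\varepsilon$ from Proposition \ref{bending}. For small $\rho>0$ put $\lambda=\delta\rho^\varepsilon$. Using normal coordinates $X$ at $p$, define
\[ u_\rho=\begin{cases}\rho^2U(X/\rho)-\frac12\kappa_0|X|^2&\text{for }r\le r_1,\\ \lambda v&\text{for }r\ge r_1/2 .\end{cases} \]
By Proposition \ref{bending}(ii) both expressions equal $\lambda r^{2-\varepsilon}\xi$ on the overlap. Let $\Xi_\rho$ be the diffeomorphism of $S^n$ which is $x\mapsto\rho\,\Xi(x/\rho)$ near $p$ and the identity elsewhere.

\begin{lem}\label{approx}
For fixed $\nu$ and small $\rho$ the function $G_\rho=\mathcal F(u_\rho)\circ\Xi_\rho$ is dipolar on $\{\rho\le r\le r_1\}$. On $\{r\ge r_1/2\}$ it satisfies
\[ G_\rho=c+\lambda t_0(\Delta+n)v+O(\lambda^2)\quad\text{in }C^1 . \]
In case \textup{(C)} the graph of $u_\rho$ is strictly convex.
\end{lem}

\begin{proof}
The displayed formula is Taylor's theorem. On $\{\rho R\le r\le r_1\}$, with $R$ large, $\Xi_\rho$ is the identity and $u_\rho=\lambda r^{2-\varepsilon}\xi$. Put $b=\lambda r^{-\varepsilon}\le\delta R^{-\varepsilon}$. The $2$-jet of $u_\rho$ is $O(b)$ and its derivative is $O(b/r)$. Hence
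\[ G_\rho=c+\lambda t_0\beta(r)\xi+E,\qquad r|\nabla E|\le Cb^2, \]
with $C$ independent of $R$ and $\rho$. By Lemma \ref{twist}(iii) this is dipolar once $R$ is large enough. Fix such an $R$. As $\rho\to0$, the function $x\mapsto G_\rho(\rho x)$ converges smoothly on $\{|x|\le R\}$ to $W(D^2U)\circ\Xi$, which is dipolar for $|x|\ge1$.

The principal curvatures converge to the eigenvalues of $D^2U$ on this ball, and they are close to $\kappa_0$ outside it. This gives the last assertion.
\end{proof}

The critical set of $f_0$ is a compact subset of $\{r<1\}$. Fix a cutoff $0\le\eta\le1$ with support in $\{r<1\}$, equal to $1$ on an open neighborhood $O$ of this set.

\begin{prop}[Correction]\label{correct}
There is a constant $C$ with the following property. If $\nu$ is small, and $\rho$ is small depending on $\nu$, then $u_\rho$ can be changed on a compact subset of $\Xi_\rho(\{r<\rho\})$ so that the new function $G_\rho$ satisfies
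\[ G_\rho(\rho\,\cdot)=f_0\ \text{ on }O,\qquad\|G_\rho(\rho\,\cdot)-f_0\|_{C^1(\{r\le1\})}\le C\sqrt\nu . \]
In case \textup{(C)} the graph remains strictly convex.
\end{prop}

\begin{proof}
Replace $h$ by $h+w$ in \eqref{ansatz} on $\{r\le1\}$, and let $\mathcal P(w)$ be the resulting function $G_\rho(\rho\,\cdot)$. We take derivatives $D'$ and H\"older norms in the coordinates $x'=(y/\ell,t)$, so that $D'^2w=\Lambda D^2w\,\Lambda$. Since $\ell\le1$, the $x'$-derivatives of $f_0$, $D^2h$ and $\eta$ are bounded independently of $\nu$.

As $\rho\to0$, the operator $\mathcal P$, viewed as a function of $x'$ and the $2$-jet of $w$, converges smoothly to
\[ W\big(A+mD'^2(h+w)\big) \]
on a fixed neighborhood of the zero jet. Choose $\rho$ so small that the difference is at most $\nu$ in $C^4$. Define
\[ Lw=\langle T([s,a+\partial_t^2h]),D'^2w\rangle\ \text{ in case (C)},\qquad L=L_*\ \text{ in case (S)}. \]
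By \eqref{limit} and Proposition \ref{core} we have, for $w$ small in $C^{3,1/2}$,
\begin{equation}\label{small}
\|\eta(f_0-\mathcal P(0))\|_{C^{1,1/2}}\le C\nu,\qquad\|\eta(d\mathcal P_w-L)\|\le C\big(\sqrt\nu+\|w\|_{C^{3,1/2}}\big).
\end{equation}
The second norm is the operator norm from $C^{3,1/2}$ to $C^{1,1/2}$. Here and below $C$ is independent of $\nu$.

The operator $L$ is uniformly elliptic on the slab $\{|t|\le2\}$. It has no lower order terms, and its coefficients have uniformly bounded derivatives. Consider the Dirichlet problem for bounded functions with zero boundary values. The barrier $4-t^2$ and the Schauder estimates \cite[Chapter 6]{GT} give an inverse $L^{-1}\colon C^{1,1/2}\to C^{3,1/2}$ of norm at most $C$. By \eqref{small}, for small $\nu$ the map
\[ w\longmapsto L^{-1}\big(\eta\,(f_0-\mathcal P(w)+Lw)\big) \]
is a contraction of a ball of radius $C\nu$ in $C^{3,1/2}$. Its fixed point solves the elliptic equation
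\[ (1-\eta)Lw+\eta(\mathcal P(w)-f_0)=0, \]
so it is smooth, and $\mathcal P(w)=f_0$ on $O$.

We use the perturbation $\eta w$. It equals $w$ on $O$, and its $C^{3,1/2}$-norm is at most $C\nu$. Thus $\mathcal P(\eta w)-f_0$ vanishes on $O$ and is $O(\nu)$ in $C^1$ with respect to $x'$. With respect to $x$ it is $O(\nu/\ell)$, hence $O(\sqrt\nu)$. Strict convexity persists by the uniform bound in Proposition \ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We work in Setting \ref{setting}. Choose $\nu$ so small that the error in Proposition \ref{correct} is less than the minimum of $|df_0|$ on $\{r\le1\}\setminus O$. For small $\rho$ let $G_\rho$ be the corrected function. It is the $W$-curvature of a star-shaped embedding, which is strictly convex in case (C). It remains to show that $G_\rho$ and $f$ differ by a diffeomorphism.

For small $\rho$ we can choose $\gamma\colon[\rho,\pi]\to\mathbb C$ such that
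\[ \gamma=\delta_0\rho/r\ \text{ near }\rho,\qquad\gamma>0>\gamma'\ \text{ on }[\rho,r_1],\qquad\gamma=\lambda t_0\beta\ \text{ on }[r_1/2,\pi]. \]
Let $\mathcal R_\vartheta$ be the rotation of $\R^n$ which multiplies $x_n+ix_1$ by $e^{i\vartheta}$ and fixes the other coordinates. Define $\varphi_0\colon S^n\to S^n$ by
\[ \varphi_0(x)=\psi(x/\rho)\ \text{ for }r\le\rho,\qquad z(\varphi_0(x))=|\gamma(r)|\,\mathcal R_{\vartheta(r)}\,\omega\ \text{ for }r\ge\rho . \]
The two formulas agree near $r=\rho$. We have $|\gamma|'<0$, and near $-p$ the map $z\circ\varphi_0$ is a linear isomorphism applied to the chart $\omega\sin r$. So $\varphi_0$ is a diffeomorphism. The function $G_0=f\circ\varphi_0$ equals $f_0(x/\rho)$ for $r\le\rho$. For $r\ge\rho$ it equals
\[ c+z_n\circ\varphi_0=c+\operatorname{Re}\big(\gamma(r)(\omega_n+i\omega_1)\big), \]
and it has no critical points there.

We check the hypotheses of Lemma \ref{moser} for $G_0$ and $G_\rho$. The two functions agree on $\rho O$. On the rest of $\{r\le\rho\}$ we have $|dG_\rho-dG_0|<|dG_0|$, by the choice of $\nu$. On $\{\rho\le r\le r_1\}$ both functions are dipolar, and so are their convex combinations. On $\{r\ge r_1\}$ the function $(G_0-c)/\lambda$ is independent of $\rho$ and has no critical points, while $G_\rho-G_0=O(\lambda^2)$ in $C^1$ by Lemma \ref{approx}.

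Hence, for small $\rho$, there is a diffeomorphism $\varphi$ with $G_\rho\circ\varphi=f\circ\varphi_0$. Precomposing the embedding with $\varphi\circ\varphi_0^{-1}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Every positive number is the $\sigma_k$-curvature of a round sphere. As $a$ ranges over $(0,\infty)$, the value $\sigma_k(s,\dots,s,a)$ ranges over $\big(\binom{n-1}{k}s^k,\infty\big)$. This interval contains $f(S^n)$ for small $s$, so Theorem \ref{general}(C) applies. For the principal radii, apply it to $W=1/\sigma_k(1/\kappa_1,\dots,1/\kappa_n)$ and the function $1/f$, with $s$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
At a point farthest from the origin all principal curvatures are positive, so the condition is necessary. It is sufficient by Theorem \ref{general}(S).
\end{proof}

\begin{thebibliography}{HYZ}
\bibitem[An]{An} M.~T. Anderson, \emph{Conformal immersions of prescribed mean curvature in $\R^3$}, arXiv:1204.5225.
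\bibitem[BH]{BH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022).
\bibitem[FH]{FH} L.~A. Florit and B. Hanke, \emph{Scalar positive immersions}, arXiv preprint (2019).
\bibitem[GT]{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem[Gla]{Gla} G. Glaeser, \emph{Fonctions compos\'ees diff\'erentiables}, Ann. of Math. 77 (1963).
\bibitem[Gl1]{Gl72} H. Gluck, \emph{The generalized Minkowski problem in differential geometry in the large}, Ann. of Math. 96 (1972).
\bibitem[Gl2]{Gl75} H. Gluck, \emph{Manifolds with preassigned curvature---a survey}, Bull. Amer. Math. Soc. 81 (1975).
\bibitem[GG]{GG} B. Guan and P. Guan, \emph{Convex hypersurfaces of prescribed curvatures}, Ann. of Math. 156 (2002).
\bibitem[GM]{GM} P. Guan and X.-N. Ma, \emph{The Christoffel--Minkowski problem I: Convexity of solutions of a Hessian equation}, Invent. Math. 151 (2003).
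\bibitem[HYZ]{HYZ} Y. Huang, D. Yang and G. Zhang, \emph{Minkowski problems for geometric measures}, arXiv:2502.05427.
\bibitem[KW]{KW} J.~L. Kazdan and F.~W. Warner, \emph{Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures}, Ann. of Math. 101 (1975).
\bibitem[Mo]{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).
\bibitem[Pa]{Pa} R.~S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960).
\bibitem[Xu]{Xu} T. Xu, \emph{Conformal embeddings of $S^2\to\R^3$ with prescribed mean curvature: A variational approach}, arXiv:1810.03874.
\end{thebibliography}
\end{document}
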